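\documentclass[10pt]{amsart}
\usepackage{amsfonts,amstext,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\ag{\operatorname{ag}}
\newcommand\diam{\operatorname{diam}}
\newcommand\cc{\mathfrak{c}}
\newcommand\tf{\mathfrak{tf}}
\newcommand\chk{\chi_{\mathrm{cpt}}}
\newcommand\cL{\mathcal{L}}
\newcommand\fL{\mathfrak{L}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cU{\mathcal{U}}
\newcommand\bS{\mathbb{S}}
\begin{document}
\begin{abstract}
We show that in the Sacks model every analytic hypergraph that can be
colored with fewer than $\cc$ colors can be colored with $\aleph_1$
compact color classes. For a graph this happens exactly when it has
no perfect clique. The statement on graphs implies
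$\cc\le\aleph_2$. The statement on hypergraphs is also consistent
with a weakly inaccessible continuum, relative to a strongly compact
cardinal.
\end{abstract}
\title{Small families of compact independent sets in analytic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{HS} Hart and van der Steeg studied the least size $\tf$ of a
family of continuous self-maps of the Cantor set $C$ whose graphs and
inverse graphs cover $C^2$. They proved that $\tf=\aleph_1$ in the
Sacks model, where $\cc=\aleph_2$. If continuity is dropped, such a
cover is provided by a classical argument of Sierpi\'nski. So a
decomposition that one normally gets from a well-ordering of the reals
can, in this model, be made with compact pieces. Covers of the same
kind are known for smooth curves \cite{St}, for homogeneous sets of
continuous pair colorings \cite{GKKS}, and in many cases collected in
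\cite{CP}.

We prove that this happens for \emph{every} decomposition problem
given by forbidding an analytic family of finite configurations.

\begin{definition}
A hypergraph on a Polish space $X$ is a set $H$ of nonconstant finite
tuples from $X$, called edges. It is analytic if each $H\cap X^k$ is.
A graph is a symmetric hypergraph $H\subseteq X^2$. A set is
independent if it does not contain all entries of an edge. We write
$\chi(H)$ for the least number of independent sets that cover $X$,
and $\chk(H)$ for the least number of compact independent sets that
do so.
\end{definition}
Thus $\chi(H)\le\chk(H)\le\cc$, and the sets counted by $\chi(H)$ are
arbitrary. We consider two dichotomies.
\begin{enumerate}
\item[(D)] Every analytic hypergraph $H$ has $\chi(H)=\cc$ or
$\chk(H)\le\aleph_1$.
\item[(G)] Every analytic graph $H$ has a perfect clique or
$\chk(H)\le\aleph_1$.
\end{enumerate}
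Both are trivial under $CH$. Both fail under $MA+\neg CH$, because
the graph $G_0$ of \cite{KST} is acyclic and its closed independent
sets are nowhere dense. We show that both hold in the Sacks model and
that (G) implies $\cc\le\aleph_2$. Statement (D) rules out the
successor values of $\cc$ above $\aleph_2$, but a new variant of
side-by-side Sacks forcing makes it true with $\cc$ weakly
inaccessible.

The closest earlier result is due to Geschke \cite{Ge}: it is
consistent with an arbitrarily large continuum that every
\emph{closed} graph without a perfect clique is covered by $\aleph_1$
Borel independent sets. He has weaker results for $F_\sigma$ graphs,
and closed and $F_\sigma$ graphs are studied in other tree models in
\cite{GG,BG}. By our results his dichotomy extends to all analytic
graphs with $\cc=\aleph_2$, and it fails for a Borel graph whenever
$\cc>\aleph_2$. Zapletal \cite{Z} showed, using large cardinals, that
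a tame cardinal invariant that can be forced below $\cc$ is
$\aleph_1$ in the Sacks model. That theorem compares definable covers
in different models, whereas (D) compares definable covers with
arbitrary ones.

Our forcing conditions are modeled on Kanovei's iterated perfect sets
\cite{K}. Lemma~\ref{myc} is a version of Mycielski's theorem
\cite{My}. Schilhan \cite{Sc} proved a theorem of this type for Sacks
iterations and used it to get definable maximal independent sets in
analytic hypergraphs.

Section~2 contains two examples and the main theorem, whose proof
refers to the later sections. In section~3 we develop the perfect
sets used in both models. Section~4 deals with the Sacks model and
section~5 with a large continuum.

\section{Notation and Preliminaries}
We put $C=2^\omega$. For $s\in2^{<\omega}$ we write $si$ for $s$
followed by $i$, and $[s]$ for the set of reals extending $s$.
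Stronger conditions are smaller. Analytic sets and continuous maps are
reinterpreted in extensions by means of their codes. For Shoenfield
absoluteness, the Erd\H{o}s--Rado theorem and large cardinals see
\cite{J}.

Let $V\models CH$ and let $V_\alpha$ be the extension by the countable
support iteration of $\alpha$ Sacks reals. The Sacks model is
$V_{\omega_2}$. By \cite{BL} it has the same cardinals as $V$ and
satisfies $\cc=\aleph_2$. Each of its reals lies in some $V_\alpha$
with $\alpha<\omega_2$, this $V_\alpha$ satisfies $CH$, and
$V_{\omega_2}$ is a Sacks model over it.

If $f:Y\to X$ is continuous then $f^*H$ consists of the tuples that
$f$ maps to edges of $H$. A set is $f^*H$-independent if and only if
its image is $H$-independent. So $\chi(f^*H)\le\chi(H)$, and
$\chk(H)\le\chk(f^*H)$ when $f$ is onto. In particular it suffices to
prove (D) for $X=\omega^\omega$.

We use Hajnal's free set theorem \cite{H} in the following form. If
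$\kappa$ is infinite, $\kappa^+<\cc$, and $F(w)\subseteq C$ has size
at most $\kappa$ for each $w\in C$, then there is an infinite set in
which $v\notin F(w)$ for all distinct $v$ and $w$.

\begin{lemma}\label{sier}
There is a Borel hypergraph $H$ with $\chk(H)=\tf$ such that
$\chi(H)=\kappa$ whenever $\cc=\kappa^+>\aleph_1$.
\end{lemma}
\begin{proof}
The edges are the quadruples from $C^2$ in which the first two points
are distinct and on a vertical line, and the last two are distinct
and on a horizontal line. The independent sets are the partial
functions and their inverses. A function with compact graph is
continuous and extends continuously to $C$, so $\chk(H)=\tf$. If
$\cc=\kappa^+$, well-order $C$ in type $\kappa^+$ and let $f_i(x)$,
$i<\kappa$, list $x$ and its predecessors. This gives
$\chi(H)\le\kappa$, and Hajnal's theorem gives equality.
\end{proof}

\begin{theorem}\label{zfc}
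There is a Borel graph $H$ without a perfect clique such that
$\cc\le(\chi(H)+\aleph_0)^+$.
\end{theorem}
\begin{proof}
Say that $x,x'\in C^\omega$ \emph{meet at $n$} if $n$ is the only
coordinate at which they agree. Join $(x,z)$ and $(x',z')$ in
$C^\omega\times C$ if, for some $n$, the sequences $x$ and $x'$ meet
at $n$ and $z\res n\ne z'\res n$.

Suppose $P$ is a perfect clique. By the Baire category theorem one of
the closed sets $\{x(n)=x'(n)\}$ has interior in $P^2$. So $x(n)$ is
constant on an infinite subset of $P$. On that subset $z\res n$ is
one-to-one, which is absurd.

Now color the vertices with $\kappa$ colors, where $\kappa$ is
infinite and $\kappa^+<\cc$. For a color $i$, $n\in\omega$, $t\in2^n$
and $w\in C$, consider the vertices $(x,z)$ of color $i$ with
$x(n)=w$ and $z\in[t]$. Let $M(i,t,w)$ be a maximal set of such
vertices whose first components pairwise meet at $n$. Let $F(w)$
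consist of all $x(m)$, where $(x,z)$ belongs to one of the sets
$M(i,t,w)$ that are countable. Let $x\in C^\omega$ be a one-to-one
enumeration of a free set for $F$.

There are $z\ne z'$ such that $(x,z)$ and $(x,z')$ have the same
color $i$. Take $n$ with $z\res n\ne z'\res n$ and put
$M=M(i,z'\res n,x(n))$. If $M$ were countable then, by freeness, we
could enlarge it by $(x,z')$. So $M$ is uncountable. For each
$m\ne n$ at most one member of $M$ takes the value $x(m)$ at $m$.
Hence some member of $M$ is adjacent to $(x,z)$, and both have
color~$i$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}\mbox{}
\begin{enumerate}
\item {\rm(D)} and {\rm(G)} hold in the Sacks model.
\item If $\lambda$ is strongly compact then in some generic extension
$\cc=\lambda$ is weakly inaccessible and {\rm(D)} holds.
\item {\rm(G)} implies $\cc\le\aleph_2$, and {\rm(D)} implies that
$\cc\le\aleph_2$ or $\cc$ is a limit cardinal.
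\end{enumerate}
\end{theorem}
\begin{proof}
For (1), replace $V$ by a model $V_\alpha$ that contains a code for
the given hypergraph. Then apply theorem~\ref{thsacks}, noting that
only $\aleph_1$ compact sets are coded in $V_\alpha$. Part (2) follows
from lemma~\ref{size} and theorem~\ref{thlarge}. Part (3) follows
from theorem~\ref{zfc} and lemma~\ref{sier}.
\end{proof}
By lemma~\ref{sier}, part (1) includes the equality $\tf=\aleph_1$.
Applying (G) directly, and to comparability and incomparability
graphs, we also get the following.
\begin{corollary}
In the Sacks model every analytic graph that is triangle-free or
locally countable has $\chk\le\aleph_1$. Every analytic quasi-order on
a Polish space without a perfect chain is a union of $\aleph_1$
compact antichains, and every coanalytic one without a perfect
antichain is a union of $\aleph_1$ compact chains.
\end{corollary}

\section{Perfect sets over a lattice}
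For countable $A$ we fix a compatible metric of diameter at most $1$
on $C^A$. For $x,y\in C^A$ let $\ag(x,y)=\{a:x(a)=y(a)\}$, and write
$x=_Ey$ if $E\subseteq\ag(x,y)$. For $K\subseteq C^A$ let
$K_E=\{x\res E:x\in K\}$. For a family $\cL$ of sets let
$\cL\res B=\{E\cap B:E\in\cL\}$.

\begin{definition}
A lattice on a countable set $A$ is a countable family $\cL$ of
subsets of $A$ that contains $\emptyset$ and $A$, is closed under
$\cup$ and $\cap$, and has no infinite strictly decreasing sequence.
A nonempty compact set $K\subseteq C^A$ is $\cL$-perfect if the
following hold for all $x\in K$ and $D,E\in\cL$.
\begin{enumerate}
\item[(K1)] If $y_i\in K_E$ and $y_i\to x\res E$, then the $y_i$
extend to points of $K$ that converge to $x$. That is, $K\to K_E$ is
open.
\item[(K2)] If $y_i\to x\res(D\cup E)$ in $C^{D\cup E}$, with
$y_i\res D\in K_D$ and $y_i\res E\in K_E$, then
$y_i\in K_{D\cup E}$ for all large $i$.
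\item[(K3)] If $a\in A\setminus E$ then there are $x_i\to x$ in $K$
with $x_i=_Ex$ and $x_i(a)\ne x(a)$.
\end{enumerate}
\end{definition}
We omit $\cL$ when it is clear. The following facts are immediate.
A nonempty relatively clopen subset of a perfect set is perfect. An
$\cL$-perfect set $K$ is perfect for every smaller lattice on $A$,
and $K_E$ is $\cL\res E$-perfect for $E\in\cL$. For any
$B\subseteq A$ the family $\cL\res B$ is a lattice on $B$, and if $K$
is $\cL\res B$-perfect then the \emph{cylinder}
$K\times C^{A\setminus B}$ is $\cL$-perfect.

\begin{lemma}\label{amal}
Let $A=A_0\cup A_1$ with $A_0,A_1\in\cL$, and let $R=A_0\cap A_1$.
Suppose $K^j$ is $\cL\res A_j$-perfect for $j<2$, and
$K^1_R\subseteq K^0_R$. Then
$K=\{x:x\res A_0\in K^0,\ x\res A_1\in K^1\}$ is $\cL$-perfect and
$K_{A_1}=K^1$.
\end{lemma}
\begin{proof}
The last assertion is clear. Let $x\in K$ and $E\in\cL$. Suppose
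$y_i\to x\res E$ and $y_i\res(E\cap A_j)\in K^j_{E\cap A_j}$ for
$j<2$. We claim that for large $i$ the $y_i$ extend to points of $K$
converging to $x$. Extend $y_i\res(E\cap A_1)$ to $z_i\in K^1$ with
$z_i\to x\res A_1$. Then $z_i\res R\in K^0_R$. By (K2) and (K1) for
$K^0$, the functions $z_i\res R\cup y_i\res(E\cap A_0)$ eventually
extend to $w_i\in K^0$ with $w_i\to x\res A_0$. The points
$z_i\cup w_i$ are as claimed.

The claim gives (K1) and, together with (K2) for the $K^j$, it gives
(K2). For (K3) with $a\in A_1$, run the same argument with
$y_i=x\res E$, choosing the $z_i$ by (K3) for $K^1$. If
$a\notin A_1$, keep $x\res A_1$ fixed and apply (K3) for $K^0$ to
$(E\cap A_0)\cup R$.
\end{proof}

A \emph{pattern} on a nonempty finite set $S$ is a map
$\sigma:S^2\to\cL$ such that, for each $a$, the relation
$a\in\sigma(s,t)$ is an equivalence relation on $S$. A tuple
$(x_s)_{s\in S}$ \emph{has pattern $\sigma$} if
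$\ag(x_s,x_t)=\sigma(s,t)$ for all $s,t$. We put
$$K^\sigma=\{(x_s)\in K^S: x_s=_{\sigma(s,t)}x_t
\text{ for all }s,t\}.$$
Let $A^\sigma$ be $A\times S$ with $(a,s)$ and $(a,t)$ identified
when $a\in\sigma(s,t)$. It is a union of $|S|$ copies of $A$, and we
view $K^\sigma$ as a subset of $C^{A^\sigma}$. The sets that meet
each copy in a member of $\cL$ form a lattice $\cL^\sigma$ on
$A^\sigma$. If $\tau$ is the restriction of $\sigma$ to a nonempty
$T\subseteq S$, then $A^\tau\in\cL^\sigma$ and
$\cL^\sigma\res A^\tau=\cL^\tau$.

\begin{lemma}\label{power}
If $K$ is $\cL$-perfect then $K^\sigma$ is $\cL^\sigma$-perfect, and
the restriction maps $K^\sigma\to K^\tau$ are open.
\end{lemma}
\begin{proof}
By induction it suffices to treat $S=T\cup\{s\}$ with $K^\tau$
perfect. The $s$-th copy of $A$ meets $A^\tau$ in
$R=\bigcup_{t\in T}\sigma(s,t)$. The set
$K^1=\{z\in K^\tau:z\res R\in K_R\}$ is closed and contains the
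constant tuples. It is open in $K^\tau$ by repeated use of (K2) for
$K$. Lemma~\ref{amal}, with $K^0=K$, shows that $K^\sigma$ is perfect
and projects onto $K^1$. This projection is open by (K1).
\end{proof}

Let $A\ne\emptyset$, and let $(a_n)$ list each of its elements
infinitely often. A sequence $\varepsilon$ of patterns
$\varepsilon_n$ on $2^n$ is \emph{decreasing} if
$\varepsilon_{n+1}(si,tj)\subseteq\varepsilon_n(s,t)$ always. Then
for $u,v\in2^\omega$ the sets $\varepsilon_n(u\res n,v\res n)$ are
eventually constant, and we call their final value
$\varepsilon(u,v)$. An \emph{$\varepsilon$-scheme} is a family of
compact sets $P_s\subseteq C^A$ such that for all $n$ and
$s,t\in2^n$:
\begin{enumerate}
\item[(S1)] $P_{s0}\cup P_{s1}\subseteq P_s$ and
$\diam P_s\le2^{-n}$;
\item[(S2)] $\prod_{s\in2^n}P_s$ meets $(C^A)^{\varepsilon_n}$;
\item[(S3)] if $m\le n$ and $a_m\notin\varepsilon_n(s,t)$, then
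$x(a_m)\ne y(a_m)$ for all $x\in P_s$, $y\in P_t$.
\end{enumerate}
Its \emph{limit} is the continuous map $\psi$ with
$\psi(u)\in\bigcap_nP_{u\res n}$. By (S2) and (S3) we have
$\ag(\psi(u),\psi(v))=\varepsilon(u,v)$.

\begin{lemma}\label{myc}
Let $K$ be perfect, $\varepsilon$ decreasing and $\eta_n>0$. For each
pattern $\sigma$ on a positive integer let $G_\sigma$ be comeager in
$K^\sigma$. There is an $\varepsilon$-scheme of subsets of $K$, with
$\diam P_s\le\eta_{|s|}$, such that every finite tuple from the range
of its limit lies in $G_\sigma$, where $\sigma$ is the pattern of the
tuple.
\end{lemma}
\begin{proof}
List the countably many patterns $\sigma$. Choose dense open sets
$G_{\sigma,n}\subseteq K^\sigma$, decreasing in $n$, whose
intersection is contained in $G_\sigma$. The $P_s$ will be clopen in
$K$. At stage $n$ let $U$ be the set of $y\in K^{\varepsilon_n}$ with
$y_s\in P_{s\res(n-1)}$ for all $s$; for $n=0$ let $U=K$. This set is
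open. It is nonempty, since we can repeat each entry of a witness to
(S2) at stage $n-1$.

Choose $y\in U$ with the following properties. First,
$y_s(a_m)\ne y_t(a_m)$ in all cases mentioned in (S3). Second,
$(y_{s_i})_{i<k}\in G_{\sigma,n}$ whenever $\sigma$ is among the
first $n$ patterns and $\sigma(i,j)=\varepsilon_n(s_i,s_j)$ for
$i,j<k$. These are finitely many open requirements, and they are
dense by lemma~\ref{power} and (K3). Take neighborhoods $P_s$ of the
$y_s$ that satisfy (S1), (S3) and the bound $\eta_n$, and so small
that $K^\sigma\cap\prod_iP_{s_i}\subseteq G_{\sigma,n}$ in the second
case.

If $(\psi(u_i))_{i<k}$ has pattern $\sigma$ then
$\sigma(i,j)=\varepsilon_n(u_i\res n,u_j\res n)$ for all large $n$.
So this tuple lies in every $G_{\sigma,n}$.
\end{proof}

We single out one decreasing sequence. Enumerate $\cL$ as
$L_0,L_1,\dots$ and put
$$D_n=\bigcup\{L_m:m\le n,\ a_n\notin L_m\},\qquad
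\delta_n(s,t)=A\cap\bigcap\{D_m:s(m)\ne t(m)\}.$$
For $E\in\cL$ let $W_E=\{n:E\not\subseteq D_n\}$. Then
\begin{equation}\label{W}
W_E\text{ contains }\{n:a_n\in E\}\text{ and differs from it by a
finite set.}
\end{equation}
A \emph{cube} is the range of a continuous $\varphi:2^\omega\to C^A$
with $\ag(\varphi(u),\varphi(v))=\delta(u,v)$ for all $u,v$. We say
that $\varphi$ \emph{parametrizes} the cube. A hypergraph is
\emph{open on} a cube $K$ if each edge in $K$ has a neighborhood in
which all tuples from $K$ with the same pattern are edges.

\begin{lemma}\label{cube}
Cubes are perfect. If $K$ is perfect then each nonmeager analytic
subset of $K$ contains a cube, and each analytic hypergraph on $K$ is
open on some cube in~$K$.
\end{lemma}
\begin{proof}
Let $\varphi$ parametrize the cube $K$. We have
$\varphi(u)=_E\varphi(v)$ if and only if $u\res W_E=v\res W_E$. So
$\varphi$ identifies $K_E$ with $2^{W_E}$, and projections become
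restrictions. This gives (K1). By \eqref{W} the set
$(W_D\cap W_E)\setminus W_{D\cap E}$ is finite, and convergent
sequences are eventually constant on it. This gives (K2). For (K3)
change $u$ at one large $n$ with $a_n=a$.

The other assertions follow from the Baire property and
lemma~\ref{myc} with $\varepsilon=\delta$. For the first, pass to a
clopen set in which the given set is comeager. For the second, choose
$G_\sigma$ so that the edges form a relatively open subset of it.
\end{proof}

Now let $\fL$ be a family of subsets of a set $\Lambda$ such that
$\fL\res A$ is a lattice on $A$ for every countable
$A\subseteq\Lambda$. The poset $\bS(\fL)$ consists of the pairs
$(A,K)$, where $A\subseteq\Lambda$ is countable and nonempty and $K$
is $\fL\res A$-perfect. We let $(A',K')\le(A,K)$ if $A\subseteq A'$
and $K'_A\subseteq K$. By passing to cylinders and clopen subsets one
sees that a generic filter determines a point $r\in C^\Lambda$, and
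that $(A,K)$ forces $r\res A\in K$.

\begin{lemma}\label{read}
$\bS(\fL)$ is proper. If $p\Vdash\dot x\in\omega^\omega$ then there
are $(A,K)\le p$ and a continuous $f:K\to\omega^\omega$ in the ground
model such that $(A,K)\Vdash\dot x=f(r\res A)$.
\end{lemma}
\begin{proof}
Let $M$ be a countable elementary submodel containing $\fL$, $p$ and
$\dot x$, and let $\mathcal{D}_n$ list the dense open sets in $M$.
Put $A=M\cap\Lambda$ and form $\delta$ for $\fL\res A$.

Call $Z\subseteq(C^A)^{\delta_n}$ \emph{good} if it is the cylinder
over an $(\fL\res B)^\sigma$-perfect set $Z'\in M$, where $B\in M$ is
a nonempty subset of $A$ and $\sigma(s,t)=\delta_n(s,t)\cap B$. Note
that $\sigma\in M$, because $\fL\res B$ is countable. The set $B$ may
be enlarged within $M$. Good sets are perfect and their nonempty
clopen subsets are good. By lemma~\ref{amal}, if $Z$ is good then so
is
$$Z^+=\{(x_t)\in(C^A)^{\delta_{n+1}}:(x_{s0})_s\in Z,\
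(x_{s1})_s\in Z\}.$$
Given $s\in2^n$, the $s$-th projection of $Z'$ is a condition in $M$.
Extend it to some $(B',L)\in\mathcal{D}_n\cap M$. After enlarging $B$
to $B'$, lemma~\ref{amal} shows that $\{x\in Z:x_s\res B'\in L\}$ is
good.

So we can choose good sets $Z_n$, starting inside the cylinder over
$p$ and with $Z_{n+1}\subseteq Z_n^+$, such that each projection
$P_s$ of $Z_n$ lies in the cylinder over a member of
$\mathcal{D}_n\cap M$. By (K3) and shrinking to clopen subsets we
also make $(P_s)$ a $\delta$-scheme. Let $\varphi$ be its limit and
$K$ the range of $\varphi$. For each $n$ the clopen sets
$\varphi[[s]]$, $s\in2^n$, are predense below $(A,K)$, and each is
below a member of $\mathcal{D}_n\cap M$. Hence $(A,K)$ is
$M$-generic. Moreover each $\dot x(k)$ is decided on the pieces of a
finite clopen partition of $K$, and this defines $f$.
\end{proof}

\section{In the Sacks model the compact sets with code in $V$ suffice}
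In this section $A$ is a nonempty countable set of ordinals and $\cL$
is its lattice of initial segments. So any two points of a cube agree
on an initial segment and nowhere else.

A \emph{prism} is the image of a continuous injection
$h:C^A\to C^A$ such that $x=_Ey$ is equivalent to $h(x)=_Eh(y)$ for
all $E\in\cL$. Forcing with the prisms on countable subsets of
$\omega_2$ is equivalent to the Sacks iteration of length $\omega_2$;
see \cite{K} and \cite[Chapter~7]{CP}. Prisms are clearly perfect.
Every cube is a prism, because the infinite sets
$J_a=\{n:D_n=A\cap a\}$ partition $\omega$ and
$W_E=\bigcup_{a\in E}J_a$. Thus the Sacks model is the extension by
$\bS(\fL)$, where $\fL$ consists of the initial segments of
$\omega_2$.

The next two lemmas are theorems of $ZFC$.

\begin{lemma}\label{lower}
Let $H$ be an analytic hypergraph on a cube $K$, and suppose that
every cube in $K$ contains an edge. Then $\chi(H)=\cc$.
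\end{lemma}
\begin{proof}
By lemma~\ref{cube} we may assume that $H$ is open on $K$. Let $K$ be
covered by fewer than $\cc$ sets. We first prune each of them.

A \emph{request} consists of $a\in A$, a point $h\in K_{A\cap a}$, a
pattern $\sigma$ on some $k\ge1$ all of whose values contain $a$, and
a clopen set $O\subseteq K^k$. Its \emph{answers in $Y$} are the
values $y_0(a)$, where $(y_i)\in Y^k\cap O$ has pattern $\sigma$ and
$y_0$ extends $h$. As long as some request has a nonempty countable
set of answers in $Y$, delete from $Y$ all $x\supseteq h$ for which
$x(a)$ is one of these answers. Take intersections at limit stages.
No request is used twice, so for given $a$ and $h$ only countably
many values $x(a)$ cause a deletion.

For all the covering sets together, fewer than $\cc$ values cause a
deletion at $(a,h)$. By (K3) the points of $K$ that extend $h$ take
$\cc$ values at $a$. By recursion along $A$, using compactness at
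limits, we find a point of $K$ that is never deleted. So one of the
covering sets has a nonempty subset $Y$ in which each request has
either no answers or uncountably many.

We construct a $\delta$-scheme of clopen subsets of $K$, together
with tuples $y^n\in\prod_{s\in2^n}(P_s\cap Y)$ of pattern
$\delta_n$. Start with any point of $Y$. Given $y^n$, write
$D_n=A\cap a$ with $a\in A$, and put $y^{n+1}_{s0}=y^n_s$. Divide
$2^n$ into the classes of the relation $a\in\delta_n(s,t)$. For each
class $S$ the tuple $(y^n_s)_{s\in S}$ answers a request with
$O=\prod_{s\in S}P_s$. So there is a tuple $(y^{n+1}_{s1})_{s\in S}$
in $Y^S\cap O$ with the same pattern and the same restriction to
$D_n$, whose value at $a$ differs from all values used so far. Since
agreement sets are initial segments, $y^{n+1}$ has pattern
$\delta_{n+1}$. Small neighborhoods of its entries continue the
scheme.

The limit $\varphi$ parametrizes a cube in $K$, so some
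$(\varphi(u_i))_{i<k}$ is an edge. The tuples
$(y^n_{u_i\res n})_{i<k}$ converge to it and eventually have the same
pattern. As $H$ is open on $K$, the set $Y$ contains an edge.
\end{proof}

\begin{lemma}\label{clique}
If $H$ in lemma~\ref{lower} is a graph, then it has a perfect clique.
\end{lemma}
\begin{proof}
Let $B\in\cL$ be least such that some cube in $K$ has no edge $(x,y)$
with $x=_By$. Then $B\ne\emptyset$. We may assume that $K$ is such a
cube and that $H$ is open on $K$. By minimality, if $E\in\cL$ and
$E\subsetneq B$, then each nonempty open subset of $K$ contains an
edge with $E\subseteq\ag(x,y)\subsetneq B$.

We choose initial segments $E_s\subsetneq B$ with
$E_s\subseteq E_{si}$. For distinct $s,t\in2^n$ with longest common
initial part $w$ we put $\varepsilon_n(s,t)=E_w$. At the same time we
build an $\varepsilon$-scheme of clopen subsets of $K$ in which every
pair in $P_{s0}\times P_{s1}$ with agreement set $E_s$ is an edge.
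The range of its limit is then a perfect clique.

Given level $n$, let $U=K^{\varepsilon_n}\cap\prod_sP_s$, and treat
the $s\in2^n$ in turn. The $s$-th projection of $U$ is open. Choose
an edge $(x,x')$ in it whose agreement set $E_s$ contains $E_w$ for
all $w\subsetneq s$. Take clopen neighborhoods
$Q_s,Q'_s\subseteq P_s$ of $x$ and $x'$ that witness the openness of
$H$. By (K1) we can make their projections to $E_s$ equal. Shrink $U$
by requiring $y_s\in Q_s$; it stays open and nonempty.

At the end pick $y\in U$, and $y'_s\in Q'_s$ with
$y'_s=_{E_s}y_s$. Together they form a point of
$K^{\varepsilon_{n+1}}$. By (K3) a nearby point of
$K^{\varepsilon_{n+1}}$ satisfies the inequalities in (S3). Small
neighborhoods $P_{s0}\subseteq Q_s$ and $P_{s1}\subseteq Q'_s$ of its
entries form level $n+1$.
\end{proof}

\begin{theorem}\label{thsacks}
Let $V\models CH$ and let $H$ be an analytic hypergraph on a Polish
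space $X$, both coded in $V$. One of the following holds.
\begin{enumerate}
\item In $V_{\omega_2}$ the compact independent sets coded in $V$
cover $X$.
\item In every generic extension of $V$ we have $\chi(H)=\cc$ and,
if $H$ is a graph, $H$ has a perfect clique.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that in $V$, for every $A$, every cube $K\subseteq C^A$ and
every continuous $f:K\to X$, there is a cube $K'\subseteq K$ with
$f[K']$ independent. Independence is $\Pi^1_1$ in the codes, so it
persists. As $X$ is a continuous image of $\omega^\omega$,
lemma~\ref{read} and genericity give (1).

Otherwise there are a cube $K$ and a map $f$ such that every cube in
$K$ contains an edge of $f^*H$. To parametrize a cube is a $\Pi^1_1$
property of a continuous map. So the statement about $K$ is $\Pi^1_2$
and holds in every generic extension. There lemma~\ref{lower} gives
$\chi(H)\ge\chi(f^*H)=\cc$. For a graph lemma~\ref{clique} gives a
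perfect clique of $f^*H$, and $f$ is one-to-one on it.
\end{proof}

\section{The dichotomy (D) and side-by-side Sacks forcing}
The obvious way to get a larger continuum does not work.

\begin{theorem}
If at least $\aleph_2$ Sacks reals are added side-by-side to a model
of $CH$, then some acyclic Borel graph has $\chk>\aleph_1$. So
{\rm(D)} fails.
\end{theorem}
\begin{proof}
For $x\in C^\omega$ let $x|l=(x(i)\res l)_{i<l}$. List as
$(l_n,T_n)$, with $l_n\le n$, all pairs in which $T_n$ is a graph on
the possible values of $x|l_n$. Join $x$ and $y$ if, for every $n$,
we have $x(n)=y(n)$ exactly when $x|l_n$ and $y|l_n$ are adjacent in
$T_n$. If $x_1,\dots,x_k$ formed a cycle, some $T_n$ would be just
the path through the distinct points $x_1|l_n,\dots,x_k|l_n$. That
gives $x_1(n)=\dots=x_k(n)\ne x_1(n)$. So the graph is acyclic.
Choosing coordinates recursively, we find an edge in any product of
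perfect subsets of $C$.

Any $\aleph_1$ compact sets are coded in the extension by $\aleph_1$
of the Sacks reals. Over this model, a sequence of $\omega$ of the
remaining reals is generic for the ground model product. If it lies
in one of the compact sets, then that set contains a product of
perfect sets and is not independent.
\end{proof}
The trouble is that a product realizes continuum many agreement sets.
We shall instead use $\bS(\fL)$ for a family $\fL$ of countable sets.
The first part of the next proof uses the device of Erd\H{o}s and
Hajnal \cite{EH} of choosing representatives modulo eventual
equality. The second part is the usual way to get Kurepa families
from a L\'evy collapse.

\begin{lemma}\label{templ}
Let $\lambda$ be strongly compact. In some generic extension $CH$
holds, $\lambda$ is strongly compact, and there is a cofinal family
$\fL_0\subseteq[\lambda]^{\le\omega}$, closed under $\cup$ and
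$\cap$, such that $\fL_0\res A$ is a lattice on $A$ for every
countable $A\subseteq\lambda$.
\end{lemma}
\begin{proof}
Let $\theta<\lambda$ be inaccessible and let $\lhd$ well-order
$H(\lambda^+)$. Consider the $N\prec(H(\lambda^+),\in,\lhd)$ with
$|N|<\theta$ and $N^\omega\subseteq N$. They are closed under finite
intersections. Let $\fL_0$ consist of the finite unions of the sets
$N\cap\lambda$, including $\emptyset$.

Suppose $E_0\supsetneq E_1\supsetneq\cdots$ in $\fL_0$, and pick
$\xi_i\in E_i\setminus E_{i+1}$. Diagonalizing, we find a subsequence
that for each $k$ eventually lies in a single model $N_k$ with
$N_k\cap\lambda\subseteq E_k$. The $\lhd$-least sequence in
$\lambda^\omega$ eventually equal to this subsequence belongs to
every $N_k$. So some $\xi_i$ lies in every $E_k$, a contradiction.
Thus $\fL_0$ is well-founded, and it remains so in extensions.

Force with $\operatorname{Col}(\omega,{<}\theta)$. Then $CH$ holds,
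$\lambda$ stays strongly compact, and the members of $\fL_0$ become
countable. By the $\theta$-chain condition each countable
$A\subseteq\lambda$ is contained in a member of $\fL_0$. That member
has only countably many old subsets, so $\fL_0\res A$ is countable.
\end{proof}

From now on $V$ is this extension. We need a Ramsey theorem to take
the place of lemma~\ref{lower}. All filters will be proper and
$\lambda$-complete. A set is \emph{positive} if it meets every member
of the filter. As usual $Y\in\cF\otimes\cG$ means that
$\{e:Y_e\in\cG\}\in\cF$, where $Y_e$ is the section of $Y$ at $e$.

Let $\cF$ be a filter on $\Omega$ and $\cF'$ a filter on a subset of
$\Omega^2$. We say that $\cF'$ \emph{doubles} $\cF$ if for all
$\mu<\lambda$, all $\cF$-positive sets $Z_\alpha$ ($\alpha<\mu$) and
all $Y\in\cF'$ there are $e_\alpha\in Z_\alpha$ with
$(e_\alpha,e_\beta)\in Y$ whenever $\alpha<\beta<\mu$.

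\begin{lemma}\label{double}\mbox{}
\begin{enumerate}
\item $\cF\otimes\cF$ doubles $\cF$.
\item An ultrafilter is doubled by its copy on the diagonal.
\item If $\cF'$ doubles $\cF$ and $\cG'$ doubles $\cG$, then
$\cF'\otimes\cG'$ doubles $\cF\otimes\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) choose $e_\beta\in Z_\beta\cap\bigcap_{\alpha<\beta}
Y_{e_\alpha}$ with $Y_{e_\beta}\in\cF$. For (2) use a constant
sequence. For (3) first choose $e_\alpha$ such that the sections
$(Z_\alpha)_{e_\alpha}$ are $\cG$-positive and
$Y_{(e_\alpha,e_\beta)}\in\cG'$ for $\alpha<\beta$. Then apply the
hypothesis on $\cG'$ to these sections and to
$\bigcap_{\alpha<\beta}Y_{(e_\alpha,e_\beta)}$.
\end{proof}

Let $(E_n)$ be a sequence of subsets of a countable set $B$, and put
$\tau_n(s,t)=B\cap\bigcap\{E_m:s(m)\ne t(m)\}$ for $s,t\in2^n$. Let
$\Omega_n$ be the set of functions from $B^{\tau_n}$ to $\lambda$. We
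view them as families $(e_s)_{s\in2^n}$ of functions $B\to\lambda$.
A member of $\Omega_{n+1}$ is identified with the pair of its
\emph{halves} $(e_{s0})_s$ and $(e_{s1})_s$, so that
$\Omega_{n+1}\subseteq\Omega_n^2$. A \emph{tower} for $B$ and $(E_n)$
is a sequence of filters $\cF_n$ on $\Omega_n$ such that $\cF_{n+1}$
doubles $\cF_n$ and, for every $\xi<\lambda$, the set of injections
$B^{\tau_n}\to\lambda\setminus\xi$ belongs to $\cF_n$.

\begin{lemma}\label{ultra}
If there is a tower then there is a tower of ultrafilters.
\end{lemma}
\begin{proof}
Let $(\cF_n)$ be a tower, and let $M$ be a family of fewer than
$\lambda$ subsets of $\bigcup_n\Omega_n$. It divides each $\Omega_n$
into fewer than $\lambda$ atoms, and the union of the positive atoms
is in $\cF_n$. We choose positive atoms $Z^M_n$ such that for every
$\mu<\lambda$ some sequence of length $\mu$ in $Z^M_n$ has all its
increasing pairs in $Z^M_{n+1}$. Indeed, given $Z^M_n$, doubling
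provides sequences of any length below $\lambda$ whose pairs lie in
positive atoms. The Erd\H{o}s--Rado theorem then gives a suitable
atom for each $\mu$, and one atom serves for cofinally many~$\mu$.

By strong compactness there is a fine $\lambda$-complete ultrafilter
on the set of all $M$. Let $Y\in\cU_n$ if $Z^M_n\subseteq Y$ for
almost all $M$. Then $\cU_n$ is a $\lambda$-complete ultrafilter
extending $\cF_n$. Given $Z_\alpha\in\cU_n$ and $Y\in\cU_{n+1}$, some
$M$ has $Z^M_n\subseteq\bigcap_\alpha Z_\alpha$ and
$Z^M_{n+1}\subseteq Y$. So $\cU_{n+1}$ doubles $\cU_n$.
\end{proof}

\begin{lemma}\label{tower}
If $\cL$ is a lattice on $A$ and $B\subseteq A$, then every sequence
$(E_n)$ in $\cL\res B$ has a tower of ultrafilters.
\end{lemma}
\begin{proof}
We use induction on the least member of $\cL$ that contains $B$. The
case $B=\emptyset$ is trivial. If $E_n=B$ then $\Omega_{n+1}$ is the
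diagonal of $\Omega_n$. By lemma~\ref{double}(2) such terms can be
deleted and later reinserted; if only finitely many terms remain we
append empty sets. So assume $E_n\ne B$ for all $n$. The induction
hypothesis then applies to every subset of an $E_n$.

Put $R_n=B\setminus\bigcup_{m<n}E_m$, $B_n=R_n\cap E_n$ and
$R_\infty=\bigcap_nR_n$. Let $(\cU^n_k)_k$ be a tower of ultrafilters
for $B_n$ and $(E_{n+1+k}\cap B_n)_k$, on sets $\Theta^n_k$. Let
$\Omega^n_k$ be the sets associated with $R_n$ and
$(E_{n+k}\cap R_n)_k$. In a member $(e_s)$ of $\Omega^n_{k+1}$ the
restrictions to $B_n$ do not depend on $s(0)$, while on $R_{n+1}$ the
two values of $s(0)$ give unrelated families. Thus
$$\Omega^n_{k+1}=\Theta^n_k\times\Omega^{n+1}_k\times\Omega^{n+1}_k.$$

We first define a filter $\cF^n_0$ on $\Omega^n_0=\lambda^{R_n}$. A
\emph{strategy} assigns a set in $\cU^m_0$ to each pair $(m,h)$ with
$m\ge n$ and $h:R_n\setminus R_m\to\lambda$. It also assigns an
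ordinal below $\lambda$ to each $h:R_n\setminus R_\infty\to\lambda$.
A function $e$ \emph{obeys} the strategy if each $e\res B_m$ lies in
the set assigned to $(m,e\res(R_n\setminus R_m))$, and
$e\res R_\infty$ is an injection with values above the ordinal
assigned to $e\res(R_n\setminus R_\infty)$. Let $Y\in\cF^n_0$ if $Y$
contains all functions obeying some strategy. This is a proper
$\lambda$-complete filter. It contains the set of injections into
$\lambda\setminus\xi$ for each $\xi$, and
$\cF^n_0=\cU^n_0\otimes\cF^{n+1}_0$.

Now put
$$\cF^n_{k+1}=\cU^n_k\otimes\cF^{n+1}_k\otimes\cF^{n+1}_k.$$
The requirement on injections passes to these products, since the
values in each factor are almost always above those in the earlier
factors. By the three parts of lemma~\ref{double}, $\cF^n_1$ doubles
$\cF^n_0$. By part (3) and induction on $k$, for all $n$ at once,
$\cF^n_{k+1}$ doubles $\cF^n_k$. So $(\cF^0_k)_k$ is a tower, and
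lemma~\ref{ultra} finishes the proof.
\end{proof}

We can now define the forcing. For each countable
$X\subseteq\lambda$ choose $N(X)\in\fL_0$ containing $X$. Up to
bijections there are $\aleph_1$ pairs $(B,(E_n))$. Fix a tower of
ultrafilters $(\cU_n)$ for each pair that has one. For such a tower
and $E\subseteq B$, only countably many ordinals lie in $N(e[E])$ for
$\cU_0$-almost all $e$, by $\lambda$-completeness. Let
$\xi_*<\lambda$ be above all these ordinals, and put
$\Lambda=\lambda\setminus\xi_*$ and $\fL=\fL_0\res\Lambda$. Then for
each of the fixed towers, each $E\subseteq B$ and each countable
$R\subseteq\Lambda$,
\begin{equation}\label{miss}
N(e[E])\cap R=\emptyset\quad\text{for $\cU_0$-almost all }e.
\end{equation}

\begin{lemma}\label{size}
$\bS(\fL)$ preserves cofinalities and forces $\cc=\lambda$.
\end{lemma}
\begin{proof}
The conditions $(A,K)$ with $A\in\fL$ are dense. By $CH$ and the
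$\Delta$-system lemma, among $\aleph_2$ of them there are two with
the same projection to the intersection of their supports. These two
are compatible by lemma~\ref{amal}. So the poset is proper and has
the $\aleph_2$-chain condition. Lemma~\ref{read} gives
$\cc\le\lambda$. By (K3) we have $r(\alpha)\ne r(\beta)$ whenever
$\alpha\notin N(\{\beta\})$, so $\cc\ge\lambda$.
\end{proof}

\begin{theorem}\label{thlarge}
$\bS(\fL)$ forces {\rm(D)}.
\end{theorem}
\begin{proof}
Let $(H_z)_{z\in\omega^\omega}$ be a standard universal analytic
family of hypergraphs on $\omega^\omega$. Suppose $\kappa<\lambda$
and $p$ forces that $\dot c:\omega^\omega\to\kappa$ is constant on no
edge of $H_{\dot z}$. We may assume that $p$ has support $R\in\fL$
and forces $\dot z=g(r\res R)$, with $g$ continuous and in $V$.
Consider the sections at $r\res R$ of the compact subsets of
$C^R\times\omega^\omega$ coded in $V$. There are at most $\aleph_1$
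of them. We show that $p$ forces the independent ones to cover
$\omega^\omega$.

If not, some $(A,K)\le p$ forces that $f(r\res A)$ is not covered,
where $f\in V$ is continuous. We may assume that $A\in\fL$ and that
$K$ is a cube for $\cL=\fL\res A$, parametrized by $\varphi$. Let
$H^*$ consist of the tuples from $K$ that have a common restriction
$y$ to $R$ and are mapped by $f$ to an edge of $H_{g(y)}$. Then
\begin{equation}\label{edge}
\text{every cube in $K$ contains an edge of }H^*.
\end{equation}
For if $K'$ were an independent cube, then $(A,K')$ would force that
$f(r\res A)$ lies in the section of $\{(x\res R,f(x)):x\in K'\}$ at
$r\res R$, and that this section is independent. In particular
$B=A\setminus R$ is nonempty. We shall contradict \eqref{edge}.

\medskip\noindent\textbf{Step 1: new coordinates for $K$.}
By \eqref{W} the sets $I_a=\{n\notin W_R:a_n=a\}$, for $a\in B$, are
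infinite and partition $\omega\setminus W_R$. Define a homeomorphism
$\pi:K_R\times C^B\to K$ by $\pi(y)=\varphi(u)$, where $u\res W_R$ is
determined by $\varphi(u)\res R=y\res R$, and $u\res I_a$ is a copy
of $y(a)$. Since $a_n\notin D_n$, we have
$\ag(\pi(y),\pi(y'))\subseteq\ag(y,y')$.

If $E\in\cL$ and $y=_Ey'$, then the corresponding $u$ and $u'$ agree
on $W_{E\cap R}$ and on $I_a$ for $a\in E\setminus R$. By \eqref{W}
these sets cover all but finitely many points of $W_E$. So there are
$\eta_n>0$ such that $y=_{D_n}y'$ implies $\pi(y)=_{D_n}\pi(y')$
whenever $y$ and $y'$ are within distance $\eta_n$. It follows that
\begin{equation}\label{recube}
\parbox{0.8\textwidth}{if $\psi$ parametrizes a cube in
$K_R\times C^B$ and $\diam\psi[[s]]\le\eta_{|s|}$ for all $s$, then
$\pi\circ\psi$ parametrizes a cube in $K$.}
\end{equation}
Indeed, changing $u$ at $n$ alone does not change
$\pi(\psi(u))\res D_n$, and by continuity we may pass from $u$ to any
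$v$ one bit at a time.

\medskip\noindent\textbf{Step 2: deciding colors.}
Let $n_0<n_1<\cdots$ list $\omega\setminus W_R$, that is, the $n$
with $R\subseteq D_n$. Let $(\cU_m)$ be the fixed tower for $B$ and
$(D_{n_m}\setminus R)_m$, which exists by lemma~\ref{tower}. Almost
every $e\in\Omega_0$ is an injection of $B$ into
$\Lambda\setminus R$. Extend it by the identity on $R$ to a map
$\bar e$ on $A$, and let $\dot x_e$ name $f(\pi(r\circ\bar e))$ below
$(R,K_R)$. Choose $p_e=(A_e,K_e)\le(R,K_R)$ that decides
$\dot c(\dot x_e)$, with $\bar e[A]\subseteq A_e\in\fL$. Extend
$\bar e$ to a bijection $A'\to A_e$, taking $A'\setminus A$ inside a
fixed countable set. Pull back $\fL\res A_e$ and $K_e$ to a lattice
$\cL'$ on $A'$ and an $\cL'$-perfect set $K'$. By
$\lambda$-completeness, $A'$, $\cL'$, $K'$ and the decided color are
the same for almost all $e$.

If $Z\in\cU_m$ then, by doubling, almost every member of
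$\Omega_{m+1}$ has both halves in $Z$. So for almost all
$(e_s)\in\Omega_m$ each $e_s$ is as above. Moreover the set
$$Q_m=\{(s,b,t,b'):\bar e_s(b)=\bar e_t(b')\}$$
is the same for almost all $(e_s)$. Call the families with these two
properties \emph{typical}.

We claim that $(si,b,tj,b')\in Q_{m+1}$ implies $(s,b,t,b')\in Q_m$.
For $i=j$ look at one half. For $i\ne j$ we may assume $i=0$. Take
typical $e^0,e^1,e^2\in\Omega_m$ whose three increasing pairs are
typical. Then
$$\bar e^1_s(b)=\bar e^2_t(b')=\bar e^0_s(b)=\bar e^1_t(b'),$$
which proves the claim. By induction $(s,b,t,b')\in Q_m$ implies
$b=b'$.

Put $\rho_m(s,t)=\{b:(s,b,t,b)\in Q_m\}$. This set is the preimage of
$A_{e_s}\cap A_{e_t}$ under $\bar e_s$, so it belongs to $\cL'$. Thus
$\rho$ is a decreasing sequence of patterns for $\cL'$. As $\cU_m$
concentrates on injections,
\begin{equation}\label{trace}
\rho_m(s,t)\cap A=A\cap\bigcap\{D_{n_j}:s(j)\ne t(j)\}.
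\end{equation}

\medskip\noindent\textbf{Step 3: edges are rare.}
Let $H'$ be the pullback of $H^*$ to $K'$ under
$y\mapsto\pi(y\res A)$. Let $s_0,\dots,s_{k-1}\in2^m$ and
$\sigma(i,j)=\rho_m(s_i,s_j)$. We claim that $H'$ is meager in
$(K')^\sigma$. Otherwise, by lemmas~\ref{power} and~\ref{cube}, there
is an $(\cL')^\sigma$-perfect set $Z\subseteq H'\cap(K')^\sigma$.
Take a typical $(e_s)$. The maps $\bar e_{s_i}$ identify
$(A')^\sigma$ with $\bigcup_iA_{e_{s_i}}$, and they identify the
trace of $\fL$ on this union with a sublattice of $(\cL')^\sigma$. So
$Z$ becomes a condition below all the $p_{e_{s_i}}$. The inclusion
$Z\subseteq H'$ persists by Shoenfield absoluteness. Hence this
condition forces that $(\dot x_{e_{s_i}})_{i<k}$ is an edge of
$H_{\dot z}$ on which $\dot c$ is constant, a contradiction.

\medskip\noindent\textbf{Step 4: an independent cube.}
We first check that each $E\in\cL$ belongs to $\cL'\res A$. By
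\eqref{trace} every $D_{n_j}$ does. By \eqref{W} the set $E\cup R$ is
the intersection of $A$ and those $D_{n_j}$ that contain it. Finitely
many of them suffice, as $\cL$ is well-founded, so
$E\cup R\in\cL'\res A$. By \eqref{miss} some member of $\cL'$
contains $E\setminus R$ and misses $R$. Hence
$E\setminus R\in\cL'\res A$. Finally $E\cap R\in\fL$ and $\bar e$ is
the identity on $R$, so $E\cap R\in\cL'$.

Choose $D'_n\in\cL'$ with $D'_n\cap A=D_n$. For $s\in2^n$ let
$m=|n\setminus W_R|$ and $s^*=(s(n_j))_{j<m}$, and put
$$\varepsilon_n(s,t)=\rho_m(s^*,t^*)\cap
\bigcap\{D'_l:l\in W_R\cap n,\ s(l)\ne t(l)\}.$$
This is a decreasing sequence of patterns for $\cL'$, and
$\varepsilon_n(s,t)\cap A=\delta_n(s,t)$ by \eqref{trace}. Apply
lemma~\ref{myc} to $K'$ and $\varepsilon$, with
$G_\sigma=(K')^\sigma\setminus H'$ for the patterns of step~3, and
let $\psi$ be the limit. If the diameters are taken small enough
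then, by \eqref{recube}, the map $u\mapsto\pi(\psi(u)\res A)$
parametrizes a cube in $K$.

By \eqref{edge} some tuple $(\psi(u_i))_{i<k}$ is an edge of $H'$.
Its entries agree on $R$, so the $u_i$ agree on $W_R$. Its pattern is
therefore one of those in step~3. This contradicts the choice of
$\psi$.
\end{proof}

\begin{remark}
We do not know whether large cardinals are needed for {\rm(D)} with
$\cc>\aleph_2$. Nor do we know whether the weaker statement that
$\chk(H)\le\chi(H)+\aleph_1$ for all analytic hypergraphs $H$ is
consistent with $\cc=\aleph_3$.
\end{remark}

\end{document}
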